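\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Upper tails for all subgraph counts in scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of copies of an arbitrary fixed graph in the Chung--Lu model with regularly varying weights of index $-\alpha$, $\alpha\in(1,2)$. We find the logarithmic asymptotics of its upper tail for deviations of every polynomial order above the typical fluctuations, apart from finitely many exceptional exponents. A large deviation that needs a growing number $k=o(n)$ of universal vertices has probability $\exp(-(1+o(1))k\log(kn^{\alpha-1}))$. Smaller deviations result from a competition between hubs and a Gaussian fluctuation. For cliques we obtain exact asymptotics in the polynomial regime. For triangles, this extends the single-hub formula of Stegehuis and Zwart to its optimal range, removes their pure power-law assumption, and reveals further transitions at $\alpha=6/5$ and at triangle density $27/125$.
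\end{abstract}

\section{Introduction and main results}

Random graphs with power-law weights are standard null models for networks with highly variable degrees, and counts of small subgraphs are among the statistics most often compared with them. Such a comparison requires knowing how unlikely a large count is under the model.

For Erd\H os--R\'enyi graphs this upper tail problem has a long history; see \cite{JOR,CD,BGLZ,HMS1}. For weights with tail index $\alpha\in(1,2)$, Stegehuis and Zwart treated edges \cite{SZe} and triangles \cite{SZ}. They showed that the triangle count exceeds its mean by a constant factor through one hub if $\alpha>4/3$, finitely many if $\alpha=4/3$, and polynomially many if $\alpha<4/3$. They also considered polynomially larger deviations. Their results with more than one hub assume an asymptotically pure power law.

Michielan, Stegehuis and Zwart \cite{MSZ} found the order of magnitude of the corresponding probability for $r$-cliques when $\alpha>2-2/r$, again for asymptotically pure power laws. For a restricted class of other graphs they found the polynomial decay rate for the \emph{expected count given the weights}. They conjectured that the count itself has the same rate. They left open the graphs outside their class and the regime in which a growing number of hubs is needed.

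We address these questions for every fixed graph and every slowly varying function, and we include deviations much smaller than the mean. Unlike \cite{SZ,MSZ}, we do not pass through the expected count given the weights. We estimate high moments and cumulants of the count itself, which handles weights and edges together.

\paragraph{Notation.} We write $f\sim g$ if $f/g\to1$ and $f\ll g$ if $f/g\to0$. Further, $(k)_j=k(k-1)\cdots(k-j+1)$, $\|Z\|_Q$ is the $L^Q$ norm, $\kappa_j(Z)$ is the $j$th cumulant, and $\cN$ is a standard normal variable. An event is \emph{negligible} if its probability is $O(n^{-A})$ for every $A$. The constants $c,C>0$ may change between lines, and inequalities are meant for large $n$. In proofs we pass to subsequences freely.

\subsection{Model description}

Let $W_1,\dots,W_n$ be independent copies of a random variable $W>0$ with
\[
\bar F(x)=\PP(W>x)=x^{-\alpha}L(x),
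\]
where $\alpha>1$ and $L$ is slowly varying. Put $\mu=\EE W$ and $\nu=1-\alpha/2$. Given the weights, the Chung--Lu graph $G_n$ \cite{CL} contains each edge $ij$ independently with probability $p(W_i,W_j)$, where
\begin{equation}\label{kernel}
p(w,w')=\min\{ww'/(\mu n),1\}.
\end{equation}

Fix a graph $H=(V,E)$ with $v$ vertices and at least one edge. An \emph{embedding} of $H$ is an injective map on $V$ that sends edges to edges. Let $X$ be the number of embeddings of $H$ in $G_n$, with mean $m$ and variance $\sigma^2$. For $S\subseteq V$ let $m_S$ be the mean number of embeddings of $H-S$, with $m_V=1$. Adding $k$ vertices that are adjacent to all others creates, on average,
\[
B(k)=\sum_{\emptyset\ne S\subseteq V}(k)_{|S|}\,m_S
\]
new embeddings. Define
\[
k(s)=\min\{k\in\mathbb N:B(k)\ge s\},\qquad \pi(k)=k\log(kn^{\alpha-1}),\qquad\pi(0)=0.
\]
To first order, $\pi(k)$ is the logarithmic cost of $k$ weights of order $n$. We write $\cC$ for the number of $r$-cliques in $G_n$, where $r\ge3$. The deviation $s=s_n$ always depends on $n$.

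\subsection{Main results and discussion}

\paragraph{Many hubs.} Our first theorem concerns large deviations with $s\gg B(v)$, which is equivalent to $k(s)\to\infty$.

\begin{theorem}\label{thm:many}
Let $\alpha>1$ and $a>0$. If $s\ge am$ and $B(v)\ll s\ll n^v$, then
\[
\log\PP(X\ge m+s)\sim-\pi(k(s)).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha\in(1,2)$ and $a>0$. If $s\ge a\EE\cC$ and $n\ll s\ll n^r$, then $\log\PP(\cC\ge\EE\cC+s)\sim-\pi\big(((r-1)!\,s/n)^{1/(r-1)}\big)$. In particular, for $\alpha<2-2/r$,
\[
\log\PP\big(\cC\ge(1+a)\EE\cC\big)\sim-\frac{\alpha(r-2)}{2(r-1)}\Big(\frac{(r-1)!\,a\,\EE\cC}{n}\Big)^{1/(r-1)}\log n.
\]
\end{corollary}

For $r=3$, $W\ge1$ and $L$ converging to a positive constant, the last formula is due to \cite{SZ}, where an extension to general $L$ is predicted. Since $\EE\cC$ is then of order $(n\bar F(\sqrt n))^3$ \cite{SZ}, the function $L$ enters through $L(\sqrt n)^{3/2}$, and not through $L(n)$ as suggested there. For $r\ge4$ the corollary confirms the behavior anticipated in \cite{MSZ}.

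\paragraph{Moderate deviations: hubs against the bulk.} If $s\ll m$, part of the excess may come from a Gaussian fluctuation. The cheapest combination of the two mechanisms costs
\[
\Phi(s)=\min_{k\in\{0,1,2,\dots\}}\Big\{\pi(k)+\frac{((s-B(k))^+)^2}{2\sigma^2}\Big\}.
\]

\begin{theorem}\label{thm:master}
Let $\alpha>1$, $\sigma\ll s\ll n^v$ and $s\ge n^{-o(1)}B(v)$. For every $\eps\in(0,1)$,
\begin{equation}\label{sandwich}
\PP(X\ge m+(1+\eps)s)\le e^{-(1-o(1))\Phi(s)},\qquad
\PP(X\ge m+(1-\eps)s)\ge e^{-(1+o(1))\Phi(s)}.
\end{equation}
If moreover $s\gg B(v)$, then $\log\PP(X\ge m+s)\sim-\Phi(s)$.
\end{theorem}

The $\eps$ allows for the jumps of $\Phi$ when the optimal $k$ is bounded. For triangles with $\alpha<6/5$ we have $\sigma=n^{5\nu/2+o(1)}\gg n$ (Section~\ref{sec:cliques}). The Gaussian regime then passes directly into the many-hub regime, at $s=n^{3-5\alpha/3+o(1)}$. A similar competition is known for arithmetic progressions in random sets \cite{War,HMS2}.

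\paragraph{Finitely many hubs.} Let $\alpha\in(1,2)$. For a subgraph $J\subseteq H$ with at least one vertex and $\beta\in[0,1]^V$, put
\[
\Gamma_J(\beta)=\sum_{u\in V(J)}(1-\alpha\beta_u)^+-\sum_{uw\in E(J)}(1-\beta_u-\beta_w)^+ .
\]
Define
\[
\gamma_0=\max_{J}\max_{\beta\in[0,1/\alpha]^V}\{\Gamma_H(\beta)-\tfrac12\Gamma_J(\beta)\},\qquad
\gamma_1=\max\{\Gamma_H(\beta):\max_u\beta_u\ge1/\alpha\},
\]
and, for $\gamma\le\gamma_1$,
\[
I(\gamma)=\min\Big\{\sum_u(\alpha\beta_u-1)^+:\ \Gamma_H(\beta)\ge\gamma,\ \max_u\beta_u\ge1/\alpha\Big\}.
\]
The exponent $\gamma_0$ comes from the second moment of $X$ when weights are cut off at their typical maximum. The function $I$ is the minimum of finitely many parametric linear programs. It is therefore nondecreasing and left-continuous, with finitely many jumps. Since rare hubs may dominate $m$, we center at a median.

\begin{theorem}\label{thm:few}
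Let $\alpha\in(1,2)$ and $s=n^{\gamma+o(1)}\ll n^v$ with $\gamma>\gamma_0$. If $\gamma\ge\gamma_1$, then \eqref{sandwich} holds. If $\gamma<\gamma_1$, then
\[
n^{-I(\gamma+)-o(1)}\le\PP(X\ge\med X+s)\le n^{-I(\gamma)+o(1)}.
\]
\end{theorem}

When $\gamma>\max_{[0,1/\alpha]^V}\Gamma_H$, the median is $o(s)$ and the last constraint in $I$ is automatic. Then $I$ is the optimization problem introduced in \cite{MSZ}. Theorem~\ref{thm:few} thus proves their conjecture for the kernel \eqref{kernel} at all but finitely many $\gamma$, without their assumption on $H$.

\paragraph{Cliques: exact asymptotics.} For $H=K_r$ we will see that $\gamma_0=\nu\max\{r-\frac12,4-\frac2\alpha\}$. Let $\omega(dy)=\alpha y^{-\alpha-1}dy$ on $(0,\infty)$ and $b_k=\frac\mu2\binom k{r-2}+\binom k{r-1}$. For a positive vector $z$ and a set $A$ of its indices, put $\Pi_A(y)=\prod_{i\in A}\min\{z_iy,1\}$. We distinguish two cases.
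\begin{itemize}
\item \emph{Sublinear case: $s\ll n$.} Put $k=r-2$, choose $x\to\infty$ with $n(x\bar F(x))^2\sim2\mu s$, and let
\[
\lambda(z)=\sum_{|A|=r-2}\Big(\int y\,\Pi_A(y)\,\omega(dy)\Big)^2.
\]
\item \emph{Linear case: $s\sim an$ with $b_{k-1}<a<b_k$.} Put $x=1$ and
\[
\lambda(z)=\frac1{2\mu a}\sum_{|A|=r-2}\big(\EE[W\Pi_A(W)]\big)^2+\frac1a\sum_{|A|=r-1}\EE\,\Pi_A(W).
\]
\end{itemize}
In both cases set
\[
c_n=\frac{\mu n}x,\qquad h_n=\frac{\omega^{\otimes k}\{z\in(0,\infty)^k:\lambda(z)>1\}}{k!}\,\big(n\bar F(c_n)\big)^k.
\]

\begin{theorem}\label{thm:exact}
Let $\alpha\in(1,2)$ and $r\ge3$. The constant in $h_n$ is positive and finite, and the following hold.
\begin{enumerate}
\item[(i)] In either case, if $s\ge n^{\gamma_0+\eps}$ for some $\eps>0$, then $\PP(\cC\ge\EE\cC+s)\sim h_n$.
\item[(ii)] If $r=3$, $\alpha>4/3$, $s\ll n$ and $h_n\to0$, then $\PP(\cC\ge\EE\cC+s)\sim h_n$.
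\item[(iii)] If $r\ge4$ or $\alpha<4/3$, and $\sqrt{\Var\cC}\ll s\ll n$, then
\[
\PP(\cC\ge\EE\cC+s)\sim\PP\big(\cN\ge s/\sqrt{\Var\cC}\big)+h_n.
\]
\end{enumerate}
\end{theorem}

Part (ii) with $s=a\EE\cC$ is the single-hub theorem of \cite{SZ}. Their formula therefore holds for every sublinear deviation for which it tends to zero. By (i), single hubs also govern a range of triangle deviations whenever $\alpha>6/5$. For $r\ge4$, part (i) supplies the constant missing from \cite{MSZ} and reaches the boundary $\alpha=2-2/r$. The linear case extends the result of \cite{SZ} for $\alpha=4/3$. (The factor $1/k!$, absent from the preprint version of that result, arises because hubs are unordered.) Part (iii) is an analogue of Nagaev's theorem for sums \cite{Nag}.

\paragraph{The largest deviations.} For $a,b\ge0$ with $a+b\le1$, label the vertices of $H$ independently by $1,\frac12,0$ with probabilities $a,b,1-a-b$. Let $T(a,b)$ be the probability that the two labels on each edge sum to at least $1$. Put $\chi(t)=\min\{a+b/2:T(a,b)\ge t\}$.

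\begin{theorem}\label{thm:dense}
For $\alpha>1$ and $t\in(0,1)$, we have $\log\PP(X\ge tn^v)\sim-\alpha\chi(t)\,n\log n$.
\end{theorem}

For triangles, $T(a,b)=(a+b)^3+3a^2(1-a-b)$. This is convex on each segment $a+b/2=y\le1/2$, so its maximum there is $\max\{3y^2-2y^3,8y^3\}$. Hence universal vertices are optimal for $t<27/125$, and a clique of vertices of weight $\sqrt{\mu n}$ is optimal for $t>27/125$. The underlying extremal problem, maximizing clique counts given the fractional matching number, is studied in \cite{LT}.

Some boundary cases remain open. We have no matching bounds at jumps of $I$ or $\Phi$, such as $s\sim b_kn$ for cliques. Deviations $s=n^{\gamma_0+o(1)}$ are covered only when Theorem~\ref{thm:master} or Theorem~\ref{thm:exact}(ii)--(iii) applies.

\subsection{Organization of the paper}

Section~\ref{sec:conc} develops the concentration bounds. Section~\ref{sec:many} proves Theorems~\ref{thm:many} and~\ref{thm:master} for $s\le n^{v-c}$ and deduces Corollary~\ref{cor}. Theorems~\ref{thm:few} and~\ref{thm:exact} are proved in Sections~\ref{sec:few} and~\ref{sec:cliques}. Section~\ref{sec:dense} treats $s=n^{v-o(1)}$. Appendix~\ref{app} contains the more routine proofs.

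\section{Concentration in the absence of hubs}\label{sec:conc}

Fix a cutoff $M\ge\sqrt{\mu n}$ with $n\bar F(M)\to0$. A \emph{hub} is a vertex of weight above $M$. Let $N$ be the number of hubs, let $Y$ count the embeddings that use a hub, and put $X'=X-Y$.

We let $ij$ be an edge when $\zeta_{ij}\le p(W_i,W_j)$, where the $\zeta_{ij}$ are independent and uniform on $[0,1]$. Let $\xi_\phi$ be the indicator that the injection $\phi$ is an embedding. It is increasing in the independent variables $W_i$ and $-\zeta_{ij}$, so Harris' inequality applies. Put $\Delta=\sum\EE[\xi_\phi\xi_\psi]$, summed over pairs with intersecting images. Then
\begin{equation}\label{Delta}
\Delta-v^2m^2/n\le\sigma^2\le\Delta\le mB(v).
\end{equation}
For the last bound, classify $\psi$ by the set of vertices that it maps into the image of $\phi$.

Let $G^\circ$ be the graph with the same kernel and with weights drawn from the law of $W$ given $W\le M$. Define $X^\circ,m^\circ,\sigma^\circ,\Delta^\circ$ accordingly, and let $X^\circ_S$ count embeddings of $H-S$ in $G^\circ$. We obtain $G_n$ from $G^\circ$ by marking each vertex with probability $\bar F(M)$ and redrawing the marked weights from the law of $W$ given $W>M$. Then $N$ is independent of $G^\circ$, and
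\begin{gather}
X^\circ\le X\le X^\circ+Y\le X^\circ+Y_N,\qquad Y_k:=\sum_{S\ne\emptyset}(k)_{|S|}X_S^\circ,\label{couple}\\
0\le m_S-\EE X_S^\circ\le n\bar F(M)\sum_{u\notin S}m_{S\cup\{u\}}.\label{means}
\end{gather}
Given the labels and weights of the hubs, with $N=k\ll n$, the other vertices span a copy of $G^\circ$ restricted to $n-k$ vertices. The conditional mean and variance of $X'$ are therefore
\begin{equation}\label{restrict}
(1+O(k/n))\,m^\circ\quad\text{and}\quad(1+O(k/n))(\sigma^\circ)^2.
\end{equation}
Indeed, the variance has the form $\sum_ja_j\,(n-k)_{2v-j}$, where the $a_j$ do not depend on $k$ and are nonnegative by Harris' inequality.

Part (a) of the next lemma adapts the moment method of Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}. Part (b) adapts the spanning-tree bound of F\'eray, M\'eliot and Nikeghbali \cite[Chapter 9]{FMN}.

\begin{lemma}\label{lem:mom}
Add to $G^\circ$ finitely many \emph{roots} with fixed weights in $[M,\infty]$, connected according to $p$. Let $Z=\sum_{\phi\in\mathcal F}\xi_\phi$ for a family $\mathcal F$ of injections of $V$ into this graph. For $U\subseteq[n]$, let $\PP_U$ be the law under which the weights in $U$ are set to $M$. For an integer $Q\ge2$ put
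\[
d_Q=v\max_{|U|\le vQ}\ \max_{i\in U}\sum_{\phi\in\mathcal F:\ i\in\phi(V)}\PP_U(\xi_\phi=1).
\]
\begin{enumerate}
\item[(a)] $\|Z\|_Q\le\EE Z+Qd_Q$.
\item[(b)] If $Z=X^\circ$, then $\Delta^\circ\le md_Q$ and $|\kappa_j(Z)|\le2^{j-1}j^{j-2}\Delta^\circ d_Q^{\,j-2}$ for $2\le j\le Q$. The same cumulant bound holds for the count on any subset of $[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\phi_1,\dots,\phi_j$ with $j<Q$, let $U$ be the set of non-root vertices that they use. Condition on the weights in $U$ and on all $\zeta_{ii'}$ for which both ends are roots or lie in $U$. This determines $\xi_{\phi_1},\dots,\xi_{\phi_j}$. If $\phi$ avoids $U$, then $\xi_\phi$ is independent of the conditioning, because roots are always adjacent. Otherwise its conditional mean is at most $\PP_U(\xi_\phi=1)$, because $U$ and the roots form a clique under $\PP_U$. Hence $\EE Z^{j+1}\le\EE Z^j\,(\EE Z+Qd_Q)$, which proves (a). The same conditioning gives $\Delta^\circ\le md_Q$.

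Let $\mathcal G$ be the graph on $[j]$ that records which of the images of $\phi_1,\dots,\phi_j$ intersect, and let $\mathrm{st}(\mathcal G)$ be its number of spanning trees. In Appendix~\ref{app} we show that
\begin{equation}\label{tree}
|\kappa(\xi_{\phi_1},\dots,\xi_{\phi_j})|\le2^{j-1}\,\mathrm{st}(\mathcal G)\,\EE[\xi_{\phi_1}\cdots\xi_{\phi_j}].
\end{equation}
Fix one of the $j^{j-2}$ trees on $[j]$, and sum the last expectation over all tuples for which $\mathcal G$ contains it. By the conditioning above, summing out a leaf costs a factor of at most $d_Q$. The last two vertices contribute at most $\Delta^\circ$. This proves (b).
\end{proof}

With $v$ roots of infinite weight, part (a) gives $\|Y_v\|_2\le CB(v)$. Since $Y_N\le N^vY_v$, it follows from \eqref{couple} that
\begin{equation}\label{sds}
|\sigma-\sigma^\circ|\le\|Y\|_2\le C\sqrt{n\bar F(M)}\,B(v).
\end{equation}

We also use a variant of the method of cumulants \cite{SS,DE}, proved in Appendix~\ref{app}.

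\begin{lemma}\label{lem:mdp}
Let $1\ll q\ll Q$ with $Q$ even. Let $Z=Z_n$ be centered, with $\Var Z/q\to\rho<\infty$ and $|\kappa_j(Z)|\le j!\,q\,\eps_n^j$ for $3\le j\le Q$, where $\eps_n\to0$. Then $q^{-1}\log\PP(Z\ge yq)\to-y^2/(2\rho)$ for every $y>0$. The limit is $-\infty$ if $\rho=0$.
\end{lemma}

\section{Many hubs}\label{sec:many}

The proof of Theorem~\ref{thm:master} has three steps.
\begin{enumerate}
\item We reduce expected counts to configurations with weights $1$, $\sqrt n$ and $n$.
\item We show that planted vertices of weight $n^{1-\delta}$ have polynomially less effect than universal vertices or a Gaussian fluctuation of comparable cost.
\item We insert this bound into Lemma~\ref{lem:mom} and sum over the number of hubs.
\end{enumerate}

\subsection{Counting embeddings on the scale of exponents}

The \emph{level} of a weight $w$ is $\ell(w)=\min\{1,(\log_nw)^+\}$. Put $e(\beta)=\sum_{uw\in E}(1-\beta_u-\beta_w)^+$. We have $p(w,w')\le Cn^{-(1-\ell(w)-\ell(w'))^+}$, with a lower bound of the same order if $w,w'\ge1$. Also $\bar F(n^b)=n^{-\alpha b+o(1)}$ uniformly in $b\in[0,1]$.

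Cutting $[0,1]$ into short intervals gives the following rule, valid for any fixed graph. If the vertices in $S$ are mapped to given vertices of weight at least $1$, the mean number of ways to complete the embedding is
\begin{equation}\label{rule}
n^{\max_\beta\{\sum_{u\notin S}(1-\alpha\beta_u)-e(\beta)\}+o(1)}.
\end{equation}
Here $\beta\in[0,1]^V$ equals the given levels on $S$, and the error is uniform in those levels.

Optimization problems of this kind were analyzed in \cite{HLS}. We treat them by the threshold rounding familiar from fractional vertex covers. Let $\zeta$ be uniform on $(0,\frac12)$. Put $\hat\beta_u=1$ if $\beta_u>\frac12+\zeta$, put $\hat\beta_u=0$ if $\beta_u<\frac12-\zeta$, and put $\hat\beta_u=\frac12$ otherwise. Rounding is monotone and commutes with $b\mapsto1-b$. It thus preserves each of the inequalities $\beta_u+\beta_w\ge1$ and $\beta_u+\beta_w\le1$, so that
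\begin{equation}\label{round}
\EE\hat\beta=\beta,\qquad\EE e(\hat\beta)=e(\beta).
\end{equation}

For $q\ge1$ define
\[
\hat B(q)=\sum_{S\ne\emptyset}q^{|S|}m_S,\qquad\Theta(q)=\sqrt q\,\sigma+\hat B(q).
\]
Then $\sqrt q\,\Theta(1)\le\Theta(q)$ and $\hat B(q)\ge q^{v-\iota}(n)_\iota$, where $\iota$ is the independence number of $H$.

\begin{lemma}\label{lem:var}
We have $m/\sqrt n\le n^{-1/4}\Theta(1)$ and $\Delta\le2\Theta(1)^2$.
\end{lemma}

\begin{proof}
By \eqref{round}, the exponent of $m$ is attained at some $\beta\in\{0,\frac12,1\}^V$. If $\beta=0$, then $m=n^{v-|E|+o(1)}\le n^{\iota+o(1)}\le n^{o(1)}\hat B(1)$. Otherwise, glue two copies of $H$ at a vertex with $\beta_u\ge\frac12$. By \eqref{rule}, $\Delta\ge m^2n^{-\nu-o(1)}\gg m^2n^{-1/2}$, and then $\sigma^2\sim\Delta$ by \eqref{Delta}. The first claim follows in both cases. The second follows from the first and \eqref{Delta}.
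\end{proof}

\subsection{Weights below $n^{1-\delta}$ do not help}

Let $M=n^{1-\delta}$ with $0<\delta<\min\{\frac12,1-\frac1\alpha\}$. For $u\in S$, let $m_{S,u}$ be the mean number of completions when $u$ is mapped to a vertex of weight $M$ and the rest of $S$ to vertices of infinite weight. Put $D(q)=\sum_S\sum_{u\in S}q^{|S|}m_{S,u}$.

\begin{proposition}\label{prop:key}
If $1\le q=n^{\theta+o(1)}$ with $\theta\in[0,1)$, then $D(q)\le n^{-c}\Theta(q)$ for some $c>0$.
\end{proposition}

\begin{proof}
Let $f(b)=\max\{1-\alpha b,\theta\}$ and $g_u(\beta)=\theta+\sum_{w\ne u}f(\beta_w)-e(\beta)$. By \eqref{rule}, $D(q)\le n^{g_u(\beta)+o(1)}$ for some $u$ and some $\beta$ with $\beta_u=1-\delta$. As $f$ is convex, \eqref{round} gives $g_u(\beta)\le\EE g_u(\hat\beta)$. Here $\hat\beta_u$ equals $\frac12$ with probability $2\delta$ and equals $1$ otherwise. It therefore suffices to show, for $\beta\in\{0,\frac12,1\}^V$, that
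\[
n^{g_u(\beta)}\le n^{o(1)}\Theta(q)\ \text{ if }\beta_u=1,\qquad
n^{g_u(\beta)}\le n^{-c}\Theta(q)\ \text{ if }\beta_u=\tfrac12.
\]
If any coordinate of $\beta$ equals $1$, then $S=\{w:f(\beta_w)=\theta\}$ is nonempty, and \eqref{rule} gives
\begin{equation}\label{star}
n^{\sum_wf(\beta_w)-e(\beta)}\le n^{o(1)}q^{|S|}m_S\le n^{o(1)}\hat B(q).
\end{equation}
This settles the case $\beta_u=1$. Now let $\beta_u=\frac12$.

\emph{Case $\theta<\nu$.} Here $g_u(\beta)=\sum_wf(\beta_w)-e(\beta)-(\nu-\theta)$, so \eqref{star} suffices if some coordinate equals $1$. If none does, then $f(\beta_w)=1-\alpha\beta_w$ for all $w$. Gluing two copies of $H$ at $u$ gives $\Delta\ge n^{\nu+2(g_u(\beta)-\theta)-o(1)}$. Hence $n^{g_u(\beta)}\le n^{-(\nu-\theta)/2+o(1)}\sqrt{q\Delta}$, and Lemma~\ref{lem:var} applies.

\emph{Case $\theta\ge\nu$.} Let $V_0=\{w:\beta_w=0\}$ span $e_0$ edges. Then $g_u(\beta)=v\theta+(1-\theta)|V_0|-e(\beta)$, and $V_0$ contains an independent set of size at least $|V_0|-e_0$. If $u$ has a neighbor in $V_0$, then $|V_0|\le\iota+e_0$ and $e(\beta)\ge e_0+\frac12$. If not, then $|V_0|\le\iota-1+e_0$ and $e(\beta)\ge e_0$. Either way,
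\[
g_u(\beta)\le(v-\iota)\theta+\iota-\min\{\tfrac12,1-\theta\}.
\]
This suffices, because $\hat B(q)\ge q^{v-\iota}(n)_\iota$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master} for $s\le n^{v-c}$}

Put $q=\Phi(s)$. Then $q\to\infty$, since $s\gg\sigma$ and $\pi(1)\to\infty$. From $B(k)\ge(k)_v$ we get $k(s)\le s^{1/v}+v$. The choices $k=0$ and $k=k(s)$ in $\Phi$ give
\[
q\le s^2/(2\sigma^2),\qquad q\le\alpha k(s)\log n.
\]
Moreover $\hat B(k(s))\le C\max\{B(k(s)-1),B(v)\}\le n^{o(1)}s$. Hence $\Theta(q)\le n^{o(1)}s$. We may assume that $q=n^{\theta+o(1)}$ with $\theta<1$, and that $q\sigma^2/s^2\to\rho\in[0,\frac12]$.

Take $M=n^{1-\delta}$ and an even $Q\sim qn^\eta$. In Lemma~\ref{lem:mom} with $k\le q$ roots, classify $\phi$ by the set of vertices sent to $U$ or to roots. For small $\eta>0$, Proposition~\ref{prop:key} yields
\begin{equation}\label{dsmall}
Qd_Q\le D(k+vQ)\le Cn^{v\eta}D(q)\le n^{-c}s.
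\end{equation}
Since $n\bar F(M)\le n^{-c}$, Lemma~\ref{lem:mom}(a) and \eqref{means} give, uniformly in $k\le q$,
\begin{equation}\label{Yk}
B(k)-o(s)\le\EE Y_k\le\|Y_k\|_Q\le B(k)+o(s).
\end{equation}

Let $X'_k$ be the count in $G^\circ$ restricted to $n-k$ vertices, where $k\le q$. Lemma~\ref{lem:var} gives $km/n\le n^{-1/4}\Theta(q)$. By \eqref{means}, \eqref{restrict} and \eqref{sds}, we then have $\EE X_k'=m+o(s)$ and $q\Var X_k'/s^2\to\rho$. For $Z=q(X_k'-\EE X_k')/s$ and $3\le j\le Q$, Lemmas~\ref{lem:mom}(b) and~\ref{lem:var} and \eqref{dsmall} give
\[
|\kappa_j(Z)|\le j!\,(2e)^j\,q\,\frac{q\Delta}{s^2}\Big(\frac{qd_Q}s\Big)^{j-2}\le j!\,q\,n^{-cj}.
\]
Lemma~\ref{lem:mdp} now shows that
\begin{equation}\label{gauss}
q^{-1}\log\PP(X_k'\ge m+ys)\to-y^2/(2\rho)\qquad(y>0).
\end{equation}

\emph{Upper bound.} With $\delta'=2\alpha\delta/(\alpha-1)$, we have
\[
\PP(N\ge k)\le(en\bar F(M)/k)^k\le e^{-(1-\delta')\pi(k)}.
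\]
Let $k_1=\min\{k(s),\lceil q\rceil\}$. Then $\pi(k_1)\ge q$, so $\PP(N\ge k_1)\le e^{-(1-\delta')q}$. For $k<k_1$ we have $B(k)<s$. Markov's inequality and \eqref{Yk} give
\[
\PP(Y_k\ge B(k)+\eps s/2)\le(1+\eps/3)^{-Q}\le e^{-q}.
\]
Applying \eqref{gauss} on a grid of mesh $\eps/2$ gives, uniformly in $k<k_1$,
\[
\PP\big(X^\circ\ge m+s-B(k)+\eps s/2\big)\le\exp\Big(-\min\Big\{q,\frac{(s-B(k))^2}{2\sigma^2}\Big\}+o(q)\Big).
\]
Now use \eqref{couple}, the independence of $N$ and $G^\circ$, and the definition of $\Phi$. Each of the at most $q+1$ values $N=k<k_1$ contributes at most $e^{-(1-\delta')q+o(q)}$ to $\PP(X\ge m+(1+\eps)s)$. Let $\delta\downarrow0$.

\emph{Lower bound.} Let $k\le q$ attain $\Phi(s)$, and assume that $(s-B(k))^+/s\to y$. Consider the event that there are exactly $k$ hubs, all of weight above $\mu n\log n$. Its probability is
\[
\binom nk\bar F(\mu n\log n)^k(1-\bar F(M))^{n-k}\ge e^{-(1+o(1))\pi(k)-o(1)}.
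\]
Condition on this event. The hubs are adjacent to every vertex of weight at least $1/\log n$. Thus $X\ge X_k'+Y'$, where $Y'$ is defined like $Y_k$ but uses only those of the $n-k$ other vertices whose weight is at least $1/\log n$.

Since $W>0$, Harris' inequality gives $\EE Y'\ge(1-o(1))\EE Y_k$. Also $\|Y'\|_2\le\|Y_k\|_2$. By \eqref{Yk} and Chebyshev's inequality,
\[
\PP\big(Y'\ge\min\{B(k),s\}-\eps s/3\big)\to1.
\]
Furthermore,
\[
\PP\big(X_k'\ge m+(y-\eps/3)s\big)\ge\exp\Big(-\frac{((s-B(k))^+)^2}{2\sigma^2}-o(q)\Big).
\]
For $y=0$ this follows from Chebyshev's inequality. For $y>0$ the definition of $q$ forces $\rho>0$, and it follows from \eqref{gauss}. Both events are increasing, so Harris' inequality lets us multiply their probabilities. This completes the proof of \eqref{sandwich}.

\emph{Removing $\eps$.} If $s\gg B(v)$, then $\Phi((1+\eps)s)\le((1+\eps)^2+o(1))\Phi(s)$. Indeed, if the minimizer $k$ for $s$ is bounded, then $B(k)=o(s)$ and we compare with $k=0$. If $k\to\infty$, we use $k'=\lceil(1+\eps)k\rceil$, for which $B(k')\ge(1+\eps)B(k)$. Applying \eqref{sandwich} to $s/(1\pm\eps)$ and letting $\eps\downarrow0$ proves the last assertion. \qed

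\subsection{Proofs of Theorem~\ref{thm:many} and Corollary~\ref{cor}}\label{sec:cor}

\begin{proof}[Proof of Theorem~\ref{thm:many} for $s\le n^{v-c}$]
By \eqref{Delta}, $\sigma\ll s$, so Theorem~\ref{thm:master} applies. Lemma~\ref{lem:mom}(b) and \eqref{dsmall} give $q(\sigma^\circ)^2\le mqd_Q=o(s^2)$, so $\rho=0$. The minimizer $k$ of $\Phi(s)$ therefore satisfies $B(k)\ge(1-o(1))s$. Hence $k\to\infty$, and $B(\lceil(1+\eps)k\rceil)\ge s$ for each fixed $\eps>0$. It follows that $k\ge(1-o(1))k(s)$ and $\Phi(s)\sim\pi(k(s))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $B(k)/r!=\sum_{j=1}^r\binom kjm^{(r-j)}$, where $m^{(i)}$ is the mean number of $i$-cliques. Here $m^{(0)}=1$, $m^{(1)}=n$, $m^{(2)}=O(n)$, and $m^{(i)}=n^{i\nu+o(1)}$ for $i\ge3$ (Lemma~\ref{lem:cl}). Let $k$ be of order $(s/n)^{1/(r-1)}$, so that $1\ll k\ll n$. The terms $j=r$ and $j=r-2$ are $o(s)$.

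Write $s=n^{\gamma+o(1)}$ with $r\nu\le\gamma\le r$. A term with $j\le r-3$ has exponent $j\frac{\gamma-1}{r-1}+(r-j)\nu$. This is less than $\gamma$, since $\frac{\gamma-1}{r-1}\le\frac\gamma r$ and $\nu\le\frac\gamma r$ cannot both be equalities. Thus $B(r)=o(s)$ and $B(k)/r!\sim nk^{r-1}/(r-1)!$. Apply Theorem~\ref{thm:many} with deviation $r!\,s$.
\end{proof}

\section{Finitely many hubs}\label{sec:few}

Let $\alpha\in(1,2)$ and $M=n^{1/\alpha+\delta}$ with $\delta>0$ small. Constants $C$ in exponents depend only on $H$ and $\alpha$. We have $\PP(N\ge j)\le n^{-\delta j}$, and the bounds we seek are of polynomial size. We may therefore fix a large $k_0$ and discard the event $N>k_0$. Let $\PP_w$ be the law given the labels and weights $w$ of at most $k_0$ hubs. Estimates under $\PP_w$ are uniform in $w$. Put
\[
\gamma_*=\max\{\Gamma_H(\beta):\max_u\beta_u=1/\alpha\}\le\gamma_0.
\]

\begin{lemma}\label{lem:bulk}
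We have $n^{2\gamma_0-o(1)}\le\Delta^\circ\le n^{2\gamma_0+C\delta}$. For $Z=X^\circ$ we have $d_Q\le Q^{v-1}n^{\gamma_*+C\delta}$ for all $Q$. Under $\PP_w$, the event $|X'-m^\circ|>n^{\gamma_0+C\delta}$ is negligible.
\end{lemma}

\begin{proof}
In $G^\circ$, the rule \eqref{rule} holds with free levels restricted to $[0,1/\alpha]$, up to a factor between $n^{-o(1)}$ and $n^{C\delta}$. Two copies of $H$ with intersection $J$ and levels $\beta,\beta'$ have exponent $\Gamma_H(\beta)+\Gamma_H(\beta')-\Gamma_J(\beta)\le2\gamma_0$. Equality is attained with $\beta=\beta'$ and an optimal $J$, which may be taken induced. This proves the first claim.

For the second, there are at most $(vQ)^{v-1}$ choices for the other vertices used in $U$. Lowering the levels in $U$ to $1/\alpha$ changes exponents by at most $C\delta$.

Central moments are sums of products of cumulants of order at least two. Lemma~\ref{lem:mom}(b) thus gives $\|X'-\EE_wX'\|_Q=O(n^{\gamma_0+C\delta})$ for each fixed even $Q$. Also $\EE_wX'-m^\circ=O(m^\circ/n)$ and $m^\circ\le n^{\gamma_0+1/2+C\delta}$. Markov's inequality gives the last claim, with a larger $C$.
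\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
The rule \eqref{rule} gives $B(v)=n^{\gamma_1+o(1)}$, because raising a level from $[1/\alpha,1]$ to $1$ does not decrease $\Gamma_H$. By \eqref{sds} and Lemma~\ref{lem:bulk}, $\sigma\le n^{\gamma_0+C\delta}+n^{\gamma_1-\delta/3}$. So Theorem~\ref{thm:master} applies if $\gamma\ge\gamma_1$.

Let $\gamma<\gamma_1$. Since $\PP(N=0)\to1$, Lemma~\ref{lem:bulk} gives $\med X=m^\circ+o(s)$ for small $\delta$. Hence $X-\med X=Y+o(s)$ outside a negligible event.

Call $\beta$ \emph{available} if it equals the levels of distinct hubs on a nonempty set $S$ and is at most $1/\alpha$ elsewhere. Let $\gamma(w)$ be the maximum of $\Gamma_H$ over available $\beta$. Apply Lemma~\ref{lem:mom}(a) with the hubs as roots, and bound $d_Q$ by lowering levels as above. For fixed $Q$ we obtain, under $\PP_w$,
\begin{equation}\label{hyper}
n^{\gamma(w)-o(1)}\le\EE_wY\le\|Y\|_Q=O(n^{\gamma(w)+C\delta}).
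\end{equation}

\emph{Upper bound.} By \eqref{hyper}, the event $Y\ge s/2$ is negligible unless $\gamma(w)\ge\gamma-2C\delta$. In that case some $j\le v$ distinct vertices satisfy $\sum(\alpha\ell(W_i)-1)\ge I(\gamma-2C\delta)$. Since $\EE n^{\alpha\ell(W)}=n^{o(1)}$, a union bound and Markov's inequality show that this has probability at most $n^{-I(\gamma-2C\delta)+o(1)}$. Let $\delta\downarrow0$ and use left-continuity.

\emph{Lower bound.} Take $\gamma'\in(\gamma,\gamma_1)$, a minimizer $\beta$ for $I(\gamma')$, and $S=\{u:\beta_u\ge1/\alpha\}$. With probability at least $n^{-I(\gamma')-C\delta}$ there are exactly $|S|$ hubs, with weights above $n^{\beta_u+\delta}$, $u\in S$. Then $\gamma(w)\ge\gamma'$. By \eqref{hyper} and the Paley--Zygmund inequality, $\PP_w(Y\ge2s)\ge n^{-C\delta}$. Let $\delta\downarrow0$ and $\gamma'\downarrow\gamma$.
\end{proof}

\section{Exact asymptotics for cliques}\label{sec:cliques}

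We keep the setting of Section~\ref{sec:few} with $H=K_r$, and divide all counts by $r!$, so that $X=\cC$. We use Karamata's theorem and Potter's bounds \cite{BGT}. The next lemma is proved in Appendix~\ref{app}; its first assertion is known \cite{JLS}.

\begin{lemma}\label{lem:cl}
We have $m=n^{r\nu+o(1)}$, $m-m^\circ\le n^{\gamma_*+o(1)}$, and
\[
\gamma_*=\nu\max\{r-1,4-2/\alpha\},\qquad\gamma_0=\nu\max\{r-\tfrac12,4-2/\alpha\}.
\]
For $r=3$, pairs of triangles sharing an edge contribute at most $n^{5\nu+C\delta}$ to $\Delta^\circ$.
\end{lemma}

\subsection{The cliques generated by hubs}

Write the hub weights as $w=c_nz$, so that $p(w_i,y)=\min\{z_iy/x,1\}$. Let $Y^*$ count the cliques with exactly $r-2$ or $r-1$ hubs. Then $\EE_wY^*$ is at most
\[
\Lambda=\Lambda(w):=\frac n{2\mu}\sum_{|A|=r-2}\big(\EE[W\Pi_A(W/x)]\big)^2+n\sum_{|A|=r-1}\EE\,\Pi_A(W/x).
\]
Put $t_0=0$ in the sublinear case and $t_0=b_{k-1}/a<1$ in the linear case.

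\begin{proposition}\label{prop:hubs}
In either case, suppose that $s\ge n^{\gamma_*+c}$, and let $\delta$ be small.
\begin{enumerate}
\item[(a)] For each $\eps>0$, the event $Y>\Lambda+\eps(\Lambda+s)$ is negligible under $\PP_w$.
\item[(b)] Under $\PP_{c_nz}$, $Y/s\to\lambda(z)$ in probability, locally uniformly in $z$.
\item[(c)] For $t>t_0$ we have $\omega^{\otimes k}\{\lambda\ge t\}<\infty$, and
\[
\PP(N\le k_0,\ \Lambda\ge ts)\le\big(\omega^{\otimes k}\{\lambda\ge t\}+o(1)\big)(n\bar F(c_n))^k/k!.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\nu(4-2/\alpha)=1-2(\alpha-1)(1-1/\alpha)$. The assumption on $s$ therefore gives $x\le n^{1-1/\alpha-c}$. In particular, $x\ll\sqrt n$ and $c_n\gg M$.

(a) The difference $Y-Y^*$ is at most a constant times one plus the number of hub-free cliques of sizes $3,\dots,r-1$. By Lemmas~\ref{lem:bulk} and~\ref{lem:cl} for these sizes, it is at most $n^{(r-1)\nu+C\delta}=o(s)$ outside a negligible event.

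Apply Lemma~\ref{lem:mom}(a) to $Y^*$ with $Q=\lceil\log^2n\rceil$. At most $CQ$ of the relevant cliques through $i\in U$ consist only of hubs and vertices of $U$. The others consist of $i$, a set $A$ of $r-2$ hubs, and one further vertex. For each $A$ their mean number is at most $(M/\mu)\EE[W\Pi_A(W/x)]$. Hence
\[
d_Q\le CQ+CM\sqrt{\Lambda/n}.
\]
Since $2/\alpha-1<2\nu<\gamma_*$, we have $M^2/n\le n^{-c}s$. Thus $\|Y^*\|_Q\le\Lambda+o(\Lambda+s)$, and Markov's inequality proves (a).

(b) We have $\Lambda(c_nz)/s\to\lambda(z)$. This is immediate in the linear case. In the sublinear case, Karamata's theorem gives
\[
\EE[W\Pi_A(W/x)]\sim x\bar F(x)\int y\,\Pi_A(y)\,\omega(dy),
\]
and shows that the second sum in $\Lambda$ is $O(n\bar F(x))=o(s)$. Counting only non-hub weights up to $\sqrt{\mu n}\gg x$, where $p(y,y')=yy'/(\mu n)$, gives $\EE_wY^*\sim\Lambda$. The moment bound in (a) and Chebyshev's inequality give the convergence. It is locally uniform because $Y$ and $\Lambda$ are monotone in $z$ and $\lambda$ is continuous.

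(c) Suppose that all but at most $k-1$ of a bounded number of hubs have weight at most $\eta c_n$. We claim that
\begin{equation}\label{fewer}
\limsup_{n\to\infty}\ \sup_w\Lambda(w)/s\le t_0+o(1)\qquad(\eta\downarrow0).
\end{equation}
In the linear case this follows by dominated convergence. In the sublinear case, each $A$ of size $r-2$ contains a small hub and contributes at most $(C\eta^{2(\alpha-1)}+o(1))s$. Each $A$ of size $r-1$ contains two small hubs and contributes $O(n\bar F(x))=o(s)$.

So for small $\eta$, at least $k$ weights must exceed $\eta c_n$. More than $k$ do so with probability $o((n\bar F(c_n))^k)$. By regular variation,
\begin{equation}\label{poisson}
\PP(\text{exactly $k$ weights exceed }\eta c_n)\sim\big(\eta^{-\alpha}n\bar F(c_n)\big)^k/k!.
\end{equation}
Given this event, these weights divided by $c_n$ converge in law to the normalized restriction of $\omega^{\otimes k}$ to $(\eta,\infty)^k$. This proves the bound in (c) with the set $\{z:\lambda(z,\eta,\dots,\eta)\ge t\}$, where $\eta$ is repeated $k_0$ times. By \eqref{fewer}, for small $\eta$ these sets stay away from the coordinate hyperplanes, so they have finite measure. They decrease to $\{\lambda\ge t\}$ as $\eta\downarrow0$.
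\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Along each ray in $(0,\infty)^k$, the function $\lambda$ increases strictly as long as it is below its limit. That limit is $\infty$ or $b_k/a>1$. Hence $\omega^{\otimes k}\{\lambda=1\}=0$ and $\omega^{\otimes k}\{\lambda>1\}>0$. Finiteness follows from Proposition~\ref{prop:hubs}(c), whose proof of that assertion does not use the lower bound on $s$.

\emph{Part (i).} By Lemmas~\ref{lem:bulk} and~\ref{lem:cl}, $X-m=Y+o(s)$ outside a negligible event. The upper bound follows from Proposition~\ref{prop:hubs}(a) and (c) by letting $t\uparrow1$. On the event in \eqref{poisson} there are no further hubs with probability tending to one. The lower bound follows from Proposition~\ref{prop:hubs}(b) by letting $\eta\downarrow0$.

\emph{Part (ii).} Here $\gamma_0=\nu(4-2/\alpha)>5\nu/2$, and $h_n\to0$ forces $s\ge n^{\gamma_0-o(1)}$. By (i) we may assume $s=n^{\gamma_0+o(1)}$. Then $c_n=n^{1/\alpha+o(1)}$ and $h_n=n^{-o(1)}$. In this part we use the cutoff $M=\eta c_n$, with $\eta$ small.

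The mean number of triangles through a vertex of weight $c_nz$ is at most $\Lambda(c_nz)$. Since $4/3<\alpha<2$, we can choose $\alpha/2<p_1<2(\alpha-1)<p_2<\alpha$. Potter's bounds give $\Lambda(c_nz)\le Cs\max\{z^{p_1},z^{p_2}\}$ for all $z>0$. Karamata's theorem and the last assertion of Lemma~\ref{lem:cl} then yield
\begin{align*}
m-m^\circ&\le n\EE[\Lambda(W);W>M]=O(sh_n)=o(s),\\
(\sigma^\circ)^2&\le2n\EE[\Lambda(W)^2;W\le M]+n^{5\nu+o(1)}\le C\eta^{2p_1-\alpha}s^2h_n.
\end{align*}
By Chebyshev's inequality, $N=0$ contributes at most $C\eta^{2p_1-\alpha}h_n$ to $\PP(X\ge m+s)$. The event $N\ge2$ contributes $O(h_n^2)$.

Given one hub of weight $c_nz$, we have $(X'-m)/s\to0$ and $Y/s\to\lambda(z)$ in probability. The latter follows as in Proposition~\ref{prop:hubs}(b), whose proof for $r=3$ needs only $x\ll\sqrt n$ and $M^2/n\le n^{-c}s$. So $N=1$ contributes $(1+o(1))h_n$. Let $\eta\downarrow0$.

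\emph{Part (iii).} We return to $M=n^{1/\alpha+\delta}$. Now $\gamma_*<\gamma_0=(r-\frac12)\nu$. We first compare $\sigma$ with $\sigma^\circ$; this step does not involve $s$.

If the $(r-2)$th largest hub has level $b$, then $\Lambda\le n^{1-2(\alpha-1)(1-b)+o(1)}$. With fewer hubs, $\Lambda=0$. This level is at least $b$ with probability at most $n^{(r-2)(1-\alpha b)+o(1)}$. Since $4(\alpha-1)<(r-2)\alpha$, the resulting bound on $\EE[\Lambda^2;N\le k_0]$ is largest at $b=1/\alpha$, where it is at most $n^{2\gamma_*+o(1)}$. Also $\EE_wY\le\Lambda+n^{(r-1)\nu+o(1)}$. So \eqref{hyper} gives $\|Y\|_2\le n^{\gamma_*+C\delta}$, where we use $Y\le n^r$ on $\{N>k_0\}$.

Lemma~\ref{lem:bulk} and \eqref{Delta}, applied to $G^\circ$, give $(\sigma^\circ)^2\sim\Delta^\circ$. By \eqref{sds}, $\sigma=(1+O(n^{-c}))\sigma^\circ$ for each small $\delta$. In particular, $\sigma=n^{\gamma_0+o(1)}$.

By (i) we may now assume that $t=s/\sigma$ satisfies $1\ll t=n^{o(1)}$. By Lemmas~\ref{lem:mom}(b) and~\ref{lem:bulk} with $Q=j$, the standardized version $Z$ of $X'$ under $\PP_w$ satisfies
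\[
|\kappa_j(Z)|\le(j!)^r\,n^{-c(j-2)}\qquad\text{for all }j\ge3.
\]
By the lemma of Rudzkis, Saulis and Statulevi\v cius \cite[Lemma 2.3]{SS}, these bounds imply $\PP(Z\ge y)\sim\PP(\cN\ge y)$ uniformly for $0\le y\le n^{c'}$, for some $c'>0$. Since $|\EE_wX'-m|\le n^{-c}\sigma$, we obtain $\PP_w(X'\ge m+ys)\sim\PP(\cN\ge yt)$ for fixed $y>0$. We split $\{X\ge m+s\}$ into three parts.
\begin{itemize}
\item The event $N=0$ contributes $(1+o(1))\PP(\cN\ge t)$.
\item By Proposition~\ref{prop:hubs}(a), the event $\{N\ge1,\Lambda\le\eps s\}$ contributes at most $2n^{-\delta}\PP(\cN\ge(1-3\eps)t)+o(h_n)$. Take $\eps$ small compared with $\delta/r$. The first term is $o(\PP(\cN\ge t))$ if $t^2\le4r\log n$. Otherwise it is $o(n^{-r})=o(h_n)$.
\item The event $\Lambda>\eps s$ has probability $O(h_n)$ by Proposition~\ref{prop:hubs}(c). Since $(X'-m)/s\to0$ in probability under $\PP_w$, it contributes $(1+o(1))h_n$, as in (i). \qed
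\end{itemize}

\section{The largest deviations}\label{sec:dense}

We prove that
\begin{equation}\label{dense}
\log\PP(X\ge tn^v)\sim-\alpha\chi(t)\,n\log n
\end{equation}
both for fixed $t\in(0,1)$ and for $t=n^{-o(1)}\to0$.

The function $\chi$ is left-continuous by compactness. It is right-continuous on $(0,1)$ because $T$ increases strictly in $b$ while $a+b<1$, and $T=1$ when $a+b=1$. Let $\tau=v-\iota$, and let $c_H$ be the number of maximum independent sets of $H$. In a labeling counted by $T$, the zeros form an independent set. If this set is maximum, every other vertex has a neighbor in it and so has label $1$. Therefore
\[
T(a,b)=c_Ha^\tau+O((a+b)^{\tau+1}),\qquad\chi(t)\sim(t/c_H)^{1/\tau}\quad(t\to0).
\]

\emph{Lower bound.} Take $(a,b)$ with $T(a,b)\ge(1+\delta)t$ and $a+b/2\sim\chi((1+\delta)t)$, with $b=0$ if $t\to0$. Require $\lfloor an\rfloor$ given vertices to have weight above $\mu n\log n$, and $\lfloor bn\rfloor$ others to have weight above $\sqrt{\mu n}$. This has probability $n^{-(\alpha+o(1))(a+b/2)n}$. With probability tending to one, all but $o(n)$ of the remaining weights exceed $1/\log n$. Then $X\ge(1-o(1))T(a,b)n^v\ge tn^v$. Let $\delta\downarrow0$.

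\emph{Upper bound.} Put $y_i=\ell(W_i)$ if $\ell(W_i)>\delta$, and $y_i=0$ otherwise. Then $\EE n^{(\alpha-\delta)y_i}\le1+n^{-\delta^2+o(1)}$. For $y\ge n^{1-o(1)}$, Markov's inequality gives
\begin{equation}\label{cover}
\PP\Big(\sum_iy_i\ge y\Big)\le n^{-(\alpha-\delta-o(1))y}.
\end{equation}
Given the weights, a pair with $y_i+y_j<1-3\delta$ is an edge with probability at most $n^{-\delta}/\mu$. By Chernoff's bound, there are at most $n^{2-\delta/2}$ such edges, except with probability $\exp(-n^{2-\delta/2})$. Deleting them destroys $O(n^{v-\delta/2})=o(tn^v)$ embeddings.

The numbers $\min\{1,y_i/(1-3\delta)\}$ sum to at least $1$ on every remaining edge. By the rounding in \eqref{round}, some $\{0,\frac12,1\}$-valued vector has the same property and no larger sum. If it has $an$ ones and $bn$ halves, at most $T(a,b)n^v$ embeddings remain. Thus $X\ge tn^v$ forces $\sum_iy_i\ge(1-3\delta)n\chi((1-\delta)t)$. Apply \eqref{cover} and let $\delta\downarrow0$. This proves \eqref{dense} and Theorem~\ref{thm:dense}.

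\emph{Completing the proofs of Theorems~\ref{thm:many} and~\ref{thm:master}.} Let $s=n^{v-o(1)}\ll n^v$. The mean number of edges is $O(n)$. Hence $m=O(n^{v-1})$, and
\[
B(k)=(c_H+o(1))k^\tau n^\iota+O(n^{v-1})\qquad(1\ll k\ll n).
\]
So $k(s)\sim n\chi(s/n^v)$, and \eqref{dense} gives $\log\PP(X\ge m+s)\sim-\pi(k(s))$. By \eqref{Delta}, $\sigma^2=O(n^{2v-2})$, so $\Phi(s)\sigma^2=o(s^2)$. As in Section~\ref{sec:cor}, this implies $\Phi(s)\sim\pi(k(s))$. Both theorems follow. \qed

\begin{thebibliography}{99}
\bibitem{BGLZ} B.~B. Bhattacharya, S.~Ganguly, E.~Lubetzky, and Y.~Zhao. Upper tails and independence polynomials in random graphs. \emph{Adv. Math.}, 319:313--347, 2017.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 299:396--450, 2016.
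\bibitem{CL} F.~Chung and L.~Lu. The average distances in random graphs with given expected degrees. \emph{Proc. Natl. Acad. Sci. USA}, 99:15879--15882, 2002.
\bibitem{DE} H.~D\"oring and P.~Eichelsbacher. Moderate deviations via cumulants. \emph{J. Theoret. Probab.}, 26:360--385, 2013.
\bibitem{FMN} V.~F\'eray, P.-L. M\'eliot, and A.~Nikeghbali. \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016.
\bibitem{HMS1} M.~Harel, F.~Mousset, and W.~Samotij. Upper tails via high moments and entropic stability. \emph{Duke Math. J.}, 171:2089--2192, 2022.
\bibitem{HMS2} M.~Harel, F.~Mousset, and W.~Samotij. Upper tails for arithmetic progressions revisited. arXiv:2409.08383, 2024.
\bibitem{HLS} R.~van der Hofstad, J.~S.~H. van Leeuwaarden, and C.~Stegehuis. Optimal subgraph structures in scale-free configuration models. \emph{Ann. Appl. Probab.}, 31(2), 2021.
\bibitem{JOR} S.~Janson, K.~Oleszkiewicz, and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.}, 142:61--92, 2004.
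\bibitem{JLS} A.~J.~E.~M. Janssen, J.~S.~H. van Leeuwaarden, and S.~Shneer. Counting cliques and cycles in scale-free inhomogeneous random graphs. \emph{J. Stat. Phys.}, 175:161--184, 2019.
\bibitem{LT} C.~Li and Y.~Tang. The maximum number of cliques in graphs with given fractional matching number and minimum degree. arXiv:2404.11268, 2024.
\bibitem{MSZ} R.~Michielan, C.~Stegehuis, and B.~Zwart. Large deviations for subgraphs in inhomogeneous random graphs. \emph{J. Stat. Phys.}, 193:81, 2026.
\bibitem{Nag} A.~V. Nagaev. Limit theorems that take into account large deviations when Cram\'er's condition is violated. \emph{Izv. Akad. Nauk UzSSR Ser. Fiz.-Mat. Nauk}, 13(6):17--22, 1969.
\bibitem{SS} L.~Saulis and V.~A. Statulevi\v cius. \emph{Limit Theorems for Large Deviations}. Kluwer, 1991.
\bibitem{SZ} C.~Stegehuis and B.~Zwart. Large deviations for triangles in scale-free random graphs. arXiv:2303.09198, 2023.
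\bibitem{SZe} C.~Stegehuis and B.~Zwart. Scale-free graphs with many edges. \emph{Electron. Commun. Probab.}, 28, no.~62, 2023.
\bibitem{War} L.~Warnke. Upper tails for arithmetic progressions in random subsets. \emph{Israel J. Math.}, 221:317--365, 2017.
\end{thebibliography}

\appendix
\section{Additional proofs for Sections~\ref{sec:conc} and~\ref{sec:cliques}}\label{app}

\begin{proof}[Proof of \eqref{tree}]
We follow \cite[Chapter 9]{FMN}, adding Harris' inequality. For a partition $P$ of $[j]$, put $\mathsf m_P=\prod_{A\in P}\EE\prod_{i\in A}\xi_{\phi_i}$. The joint cumulant equals $\sum_P(-1)^{|P|-1}(|P|-1)!\,\mathsf m_P$. By independence, $\mathsf m_P=\mathsf m_{P'}$, where $P'$ splits each block into the components that it induces in $\mathcal G$.

The partitions $P$ with a given $P'$ correspond to partitions of the contracted graph $\mathcal G/P'$ into independent sets. The chromatic polynomial of $\mathcal G/P'$ is the sum of $(y)_{|P|}$ over these partitions. So the total coefficient of $\mathsf m_{P'}$ is the linear coefficient of this polynomial. By Whitney's broken circuit theorem, its absolute value is at most $\mathrm{st}(\mathcal G/P')$.

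Lift a spanning tree of $\mathcal G/P'$ to $\mathcal G$, mark its edges, and add spanning trees of the blocks. The resulting marked spanning tree of $\mathcal G$ determines both $P'$ and the original tree. Hence $\sum_{P'}\mathrm{st}(\mathcal G/P')\le2^{j-1}\mathrm{st}(\mathcal G)$. Finally, $\mathsf m_{P'}\le\EE\prod_i\xi_{\phi_i}$ by Harris' inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mdp}]
Let $\Psi(z)=\exp(\sum_{j=2}^Q\kappa_j(Z)z^j/j!)=\sum_ja_jz^j$, so that $a_j=\EE Z^j/j!$ for $j\le Q$. For fixed $R$ we have $\Psi(z)=\exp(q(\rho z^2/2+o(1)))$ uniformly on $|z|\le R$. Cauchy's estimate gives $|a_j|\le e^{C_Rq}R^{-j}$. Since $R$ is arbitrary and $Q\gg q$, it follows that $\|Z\|_Q=o(Q)$.

Fix a real $t$, and put $P(y)=\sum_{j<Q}y^j/j!$. Taking $R$ large in Cauchy's estimate gives $|\EE P(tZ)-\Psi(t)|\le e^{-Q}$. Let $\tilde Z=Z\mathbf 1\{|Z|\le Q\}$. Then
\[
|e^{t\tilde Z}-P(tZ)|\le C_t^Q(|Z|/Q)^Q.
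\]
For $|Z|\le Q$ this is Taylor's theorem. For $|Z|>Q$ it follows from $|P(tZ)|\le e^{|t|Q}(|Z|/Q)^Q$. Hence $\EE e^{t\tilde Z}=\Psi(t)+O(e^{-Q})$, and $q^{-1}\log\EE e^{t\tilde Z}\to\rho t^2/2$. The G\"artner--Ellis theorem gives the claim for $\tilde Z$. It transfers to $Z$ because $\PP(|Z|>Q)\le e^{-Q}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cl}]
If $\beta$ has $n_0$ zeros, $n_{1/2}$ halves and $n_1$ ones, its exponent in \eqref{rule} is
\[
r\nu+\frac\alpha2(n_0-n_1)-\binom{n_0}2-\frac12n_0n_{1/2}.
\]
For $n_0=0$ its maximum is $r\nu$. Checking $n_0=1$, $n_0=2$ and $n_0\ge3$ shows that it is otherwise at most $r\nu+\alpha/2-1$. By \eqref{round}, $m=n^{r\nu+o(1)}$.

Let $g(b)$ be the exponent of the mean number of cliques through a vertex of level $b$. It is nondecreasing and satisfies $g(b)+1-\alpha b\le r\nu$. If $r\ge4$, then $g(b)\le g(1)=(r-1)\nu$. If $r=3$, then $g(\frac12)\le2\nu$ and $g(1)=1$, so \eqref{round} gives
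\begin{equation}\label{gb}
g(b)\le1-2(\alpha-1)(1-b)\qquad(\tfrac12\le b\le1).
\end{equation}
In both cases $g(b)+1-\alpha b\le\nu\max\{r-1,4-2/\alpha\}$ for $b\ge1/\alpha$. This bounds $\gamma_*$ and the exponent of $m-m^\circ$. The bound on $\gamma_*$ is attained at $(\frac1\alpha,\frac12,\dots,\frac12)$ for $r\ge4$, and at $(\frac1\alpha,1-\frac1\alpha,1-\frac1\alpha)$ for $r=3$.

The choice $\beta\equiv\frac12$ with $J$ a single vertex shows that $\gamma_0\ge\max\{(r-\frac12)\nu,\gamma_*\}$. For the converse, let $\beta\in[0,1/\alpha]^V$. Raising the levels on $J$ to $1/\alpha$ does not decrease $\Gamma_H-\Gamma_J$, and it makes $\Gamma_J=0$. So $\Gamma_H-\Gamma_J\le\gamma_*$, and $2\Gamma_H-\Gamma_J\le r\nu+\gamma_*$. This settles $r\ge4$.

Let $r=3$. If $J$ has at least two vertices, the same argument gives $\Gamma_H-\Gamma_J\le\max_b\Gamma_H(\frac1\alpha,\frac1\alpha,b)=2\nu$. Hence $2\Gamma_H-\Gamma_J\le5\nu$, which also proves the last assertion of the lemma. If $J$ is one vertex of level $b$, then $\Gamma_H-\frac12\Gamma_J\le g(b)+(1-\alpha b)/2$. For $b\le\frac12$ this is at most $(2\nu+3\nu)/2$. On $[\frac12,\frac1\alpha]$, \eqref{gb} bounds it by a linear function with end values $5\nu/2$ and $\gamma_*$.
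\end{proof}

\end{document}
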